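\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dsBr}{\mathsf{dsBr}}

\title{On the Koszul range of the Torelli Lie algebra}
\author{Claude}
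\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The graded Lie algebra of the genus $g$ Torelli group is known to be Koszul in weight $\leq g/3$. We extend this to weight $\leq 2g/3$, and show that in each homological degree $p\leq(2g-4)/3$ there is no off-diagonal homology in weights below $4g-2p$. For a surface with one boundary component, Koszulness fails by weight $g+2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $T_{g,1}$ be the Torelli group of a genus $g$ surface with one boundary component. Write $\ft_{g,1}$ for the associated graded of the lower central series of its Malcev Lie algebra, and call the resulting grading \emph{weight}. We assume $g\geq 4$ throughout, so that $\ft_{g,1}$ is quadratic by work of Hain \cite{Hain97,Hain15}. A graded Lie algebra is \emph{Koszul in weight $\leq W$} if the weight $w$ part $H_p(-)_w$ of its homology vanishes whenever $p\neq w$ and $w\leq W$. Kupers and Randal-Williams \cite[Theorem A]{KRW} proved that $\ft_{g,1}$ is Koszul in weight $\leq g/3$. Our main result doubles this range.

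\begin{atheorem}\label{thm:A}
The Lie algebra $\ft_{g,1}$ is Koszul in weight $\leq \tfrac{2g}{3}$.
\end{atheorem}

The same holds for the graded Lie algebras $\ft_g^1$ and $\ft_g$ of a pointed and of a closed surface, and for the graded relative completions $\fu_{g,1}$, $\fu_g^1$ and $\fu_g$.

\begin{remark*}\leavevmode
\begin{enumerate}[(i)]
\item The range $g/3$ was found independently by Felder--Naef--Willwacher \cite{FNW} for the relative completions. To our knowledge it is the best in the literature, and it is the range used in the recent work \cite{NW}.
\item In weight $w$ one meets tensors with up to $3w$ indices, and $3w\leq g$ is the stable range of their invariant theory. Beyond it there are unstable contributions to the homology. The point of Theorem \ref{thm:A} is that these cancel.
\end{enumerate}
\end{remark*}

In a fixed homological degree the vanishing extends to much higher weight, again for all six Lie algebras.

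\begin{atheorem}\label{thm:B}
If $p\leq \tfrac{2g-4}{3}$, then $H_p(\ft_{g,1})_w=0$ for $p<w<4g-2p$.
\end{atheorem}

It is shown in \cite[Remark 3.5]{KRW} that $\ft_{g,1}$ is not Koszul in all weights. We give a linear bound on the first failure.

\begin{atheorem}\label{thm:C}
There is a $w\leq g+2$ such that $H_{w-1}(\ft_{g,1})_w\neq 0$.
\end{atheorem}

The largest $W(g)$ such that $\ft_{g,1}$ is Koszul in weight $\leq W(g)$ therefore satisfies
\[\lfloor 2g/3\rfloor\leq W(g)\leq g+1.\]
We have not been able to determine $W(g)$, or its slope. Section \ref{sec:remarks} explains where the argument stops.

\vspace{1ex}

\noindent\textbf{Outline of proofs.} We start from the theorem of \cite{KRW} that a certain commutative algebra $A$ in representations of the downward signed Brauer category is Koszul. A right exact functor $\Phi$, depending on $g$, turns $A$ into an ordinary algebra. Theorem \ref{thm:A} is proved in three steps.
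\begin{enumerate}[(1)]
\item \emph{Pass to derived functors.} In a range, $H^p(\ft_{g,1})_w$ is the derived functor $L_{w-p}\Phi(A_w)$. By a theorem of Sam--Snowden--Weyman \cite{SSW}, the only higher derived functor that can be non-zero for $3w\leq 2g$ is $L_1\Phi$.
\item \emph{Reduce to a Lefschetz property.} Under Schur--Weyl duality $A$ becomes a polynomial ring with a derivation $D$. The group $L_1\Phi(A_w)$ vanishes if certain powers of $D$ are surjective on highest weight vectors.
\item \emph{Straighten the highest weight vectors.} These are represented by graphs with legs, which a Pl\"ucker relation puts in normal form. The linear part of $D$ handles most normal forms. The others are treated by induction, using the quadratic part of $D$ and a hand calculation in weights $\leq 4$.
\end{enumerate}
Theorem \ref{thm:B} needs in addition a constraint on the Young diagrams that occur in $A$. Theorem \ref{thm:C} is a short argument with a Gysin sequence.

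\section{Preliminaries}

\subsection{Polynomial representations}
Let $V=\bQ x\oplus U$, where $U$ has basis $u_1,u_2,\ldots$. For a polynomial representation $N$ of $\GL(V)$, let $N^\lambda\cong\mathrm{Hom}_{\GL(V)}(\bS_\lambda V,N)$ be its space of highest weight vectors of weight $\lambda$, for the ordered basis $x,u_1,u_2,\ldots$. Put $\fn=\mathrm{Hom}(U,\bQ x)\subset\mathfrak{gl}(V)$, and grade the invariants $N^\fn$ by degree in $x$. The $\GL(U)$-representation $(\bS_\lambda V)^\fn$ is $\bS_{(\lambda_2,\lambda_3,\ldots)}U$, placed in degree $\lambda_1$. Thus $N^\lambda$ is the space of $\GL(U)$-highest weight vectors of weight $(\lambda_2,\lambda_3,\ldots)$ in the degree $\lambda_1$ part of $N^\fn$.

Let $R=\Sym(\Sym^2V)$. An \emph{$R$-module} will mean a polynomial representation, of finite length in each degree, with an equivariant action of $R$. We write $D$ for the action of $x^2\in\Sym^2V$. It commutes with $\fn$ and $\GL(U)$, so it acts on $N^\fn$ with degree $2$.

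\subsection{Syzygies of an exterior algebra}
Let $H$ be a symplectic vector space of dimension $2g$, and write $\bS_{[\nu]}H$ for the irreducible representations of $\Sp(H)$. The invariant bivector $\omega$ makes $\Lambda(H\otimes V)$ an $R$-module, through $\omega\otimes \Sym^2V\subset\Lambda^2(H\otimes V)$.

Let $\rho=(-g-1,-g-2,\ldots)$. Given a partition $\mu$ with $\mu_1\leq g$ and a finite set $J$ of positive integers, define a partition $\mu^J$ as follows: negate the entries of $\mu+\rho$ in the positions $J$, sort the result decreasingly, and subtract $\rho$. Put $\|J\|=\sum_{k\in J}k$. For example
\begin{align}
\mu^{\{k\}}&=(2g+1+k-\mu_k,\ \mu_1+1,\ldots,\mu_{k-1}+1,\ \mu_{k+1},\ldots),\label{eq:one}\\
\mu^{\{1,k\}}&=(2g+1+k-\mu_k,\ 2g+3-\mu_1,\ \mu_2+1,\ldots,\mu_{k-1}+1,\ \mu_{k+1},\ldots).\label{eq:two}
\end{align}

\begin{theorem}[Sam--Snowden--Weyman]\label{thm:SSW}
With $\mu^\dagger$ the transpose of $\mu$,
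\[\mathrm{Tor}^R_i(\Lambda(H\otimes V),\bQ)\cong\bigoplus_{\mu_1\leq g}\ \bigoplus_{\|J\|=i}\bS_{[\mu^\dagger]}H\otimes \bS_{\mu^J}V.\]
\end{theorem}

This is \cite[Theorem 3.6]{SSW}, in the Weyl group form of \cite[\S 3.4]{SSW}. It is stated there over $\mathbb{C}$, for $\Sym(H\otimes E)$ as a module over $\Sym(\Lambda^2E)$; see \cite[\S 3.2]{SSW}. Our form follows by transposing polynomial functors, that is, by taking $E$ to be odd.

We have $|\mu^J|=|\mu|+2\sum_{k\in J}(g+k-\mu_k)$. If $\ell_1\geq\cdots\geq\ell_g\geq0$ are the column lengths of $\mu$, then $g-\mu_k$ counts the columns with $\ell_c<k$, so
\begin{equation}\label{eq:size}
|\mu^J|=2\|J\|+\sum_{c=1}^g\phi(\ell_c),\qquad\text{where }\phi(\ell)=\ell+2\,\#\{k\in J\mid k>\ell\}.
\end{equation}
If $\|J\|\geq2$ then $J$ has an element $\geq 2$, so $\phi\geq 2$ everywhere. Hence
\begin{equation}\label{eq:bound}
|\mu^J|\geq 2g+2\|J\|\qquad\text{if }\|J\|\geq 2.
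\end{equation}

\subsection{Centres}
Consider graded $\bQ[D]$-modules, with $D$ of degree $2$, that are non-zero in only finitely many degrees.

\begin{definition}
The \emph{centre} $c(N)$ of such a module is the least integer $c$ such that $D^j\colon N_{c-j}\to N_{c+j}$ is surjective for all $j\geq1$. We set $c(0)=-\infty$.
\end{definition}

The surjectivity condition for $c$ implies the one for $c+1$, because $N_{c+1+j}=D^{j+1}N_{c-1-j}$.

\begin{lemma}\label{lem:centre}
The condition $c(N)\leq c$ is preserved by sums, quotients and extensions. Moreover $c(N\otimes N')\leq c(N)+c(N')$, where $D$ acts on $N\otimes N'$ by the Leibniz rule.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, each module is a direct sum of cyclic modules $[b,t]$, with a basis element in each of the degrees $b,b+2,\ldots,t$. The centre of $[b,t]$ is $(b+t)/2$. Thus $[b,t]$ is an irreducible $\mathfrak{sl}_2$-module with raising operator $D$, whose weights have been shifted by its centre. The claim follows from the Clebsch--Gordan rule.
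\end{proof}

\section{The Torelli Lie algebra and its variants}

All our Lie algebras are finite-dimensional in each weight, so we may use cohomology in place of homology. The group $H^p(-)_w$ always vanishes for $p>w$.

\subsection{Reduction to one boundary component}
The maps $\ft_{g,1}\to\ft_g^1$, $\ft_{g,1}\to\fu_{g,1}$, $\ft_g^1\to\fu_g^1$ and $\ft_g\to\fu_g$ are central extensions by a copy of $\bQ$ in weight $2$ \cite[Lemma 3.2]{KRW}. Such an extension $\tilde{\mathfrak g}\to\mathfrak g$, with class $e$, has a Gysin sequence
\begin{equation}\label{eq:gysin}
H^{p-1}(\tilde{\mathfrak g})_w\longrightarrow H^{p-2}(\mathfrak g)_{w-2}\overset{e}\longrightarrow H^p(\mathfrak g)_w\longrightarrow H^p(\tilde{\mathfrak g})_w.
\end{equation}

\begin{lemma}
Theorems \ref{thm:A} and \ref{thm:B} imply their analogues for $\ft_g^1$, $\ft_g$, $\fu_{g,1}$, $\fu_g^1$ and $\fu_g$.
\end{lemma}

\begin{proof}
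We follow \cite[Proposition 3.4]{KRW}. Both vanishing regions are closed under $(p,w)\mapsto(p-2,w-2)$. So vanishing passes from $\tilde{\mathfrak g}$ to $\mathfrak g$, by \eqref{eq:gysin} and induction on $p$. It passes from $\ft_g^1$ to $\ft_g$ because $H^*(\ft_g)\to H^*(\ft_g^1)$ is injective, as shown in the proof of that proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
We have $H^1(\ft_g^1)\cong H^1(\ft_{g,1})\cong\Lambda^3H$, which contains exactly one copy of $H$. Let $\vartheta\colon H\to H^1(\ft_g^1)$ be its inclusion. For a symplectic basis $e_1,f_1,\ldots,e_g,f_g$ put
\[\Omega=\sum_{i=1}^g\vartheta(e_i)\vartheta(f_i)\in H^2(\ft_g^1)_2.\]
The kernel of $\ft_g^1\to\ft_g$ is the graded Lie algebra of the surface group, whose cohomology is that of the closed surface. There $\vartheta$ restricts to an equivariant isomorphism onto $H^1$, so $\Omega$ restricts non-trivially. In particular $\Omega\neq0$.

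On the other hand, $H^2(\ft_{g,1})_2$ has no invariants. Indeed, the invariants of $\Lambda^2\Lambda^3H$ are spanned by the contractions along the two trivalent graphs with two vertices. In the presentation of \cite[Theorem 3.10]{KRW} the relation (IH) identifies these up to sign, and the relation ($\Theta$) kills one of them. So $\Omega$ vanishes on $\ft_{g,1}$, and by \eqref{eq:gysin} it is a non-zero multiple of the class $e$ of $\ft_{g,1}\to\ft_g^1$.

Let $k\leq g$ be maximal such that $z=\vartheta(e_1)\cdots\vartheta(e_k)\neq 0$. Then $z\,\vartheta(e_i)=0$ for all $i$. For $i\leq k$ this is graded commutativity, and for $i>k$ it follows from maximality and $\Sp(H)$-equivariance. Hence $ez=0$, and \eqref{eq:gysin} gives $H^{k+1}(\ft_{g,1})_{k+2}\neq0$.\qed

\section{Derived realisation}

\subsection{The downward Brauer category}
The objects of the downward signed Brauer category $\dsBr$ are finite sets. Its morphisms are generated by bijections and by contractions $S\to S\setminus\{a,b\}$, which are antisymmetric in $a$ and $b$. We consider linear functors from $\dsBr$ to finite-dimensional vector spaces, with Day convolution as tensor product \cite[\S 4.1]{KRW}. Tensor products of representable functors are representable, so tensor products of projectives are projective.

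The symplectic form defines a functor $K$ with $K(S)=H^{\otimes S}$. \emph{Realisation} is the right exact, strong symmetric monoidal functor
\[\Phi=K^\vee\otimes^{\dsBr}-\]
of \cite[\S 4.3]{KRW}. We apply it to functors $F$ of finite length, for which $\Phi(F)^\vee=\mathrm{Hom}(F,K)$ and hence $L_i\Phi(F)^\vee=\mathrm{Ext}^i(F,K)$.

Following Sam--Snowden \cite[\S 4]{SS}, we translate functors into $R$-modules. Put
\[F^\natural=\bigoplus_{k\geq0}\big(F(\{1,\ldots,k\})^\vee\otimes\mathrm{sgn}\otimes V^{\otimes k}\big)_{\mathfrak S_k},\]
and let $\Sym^2V$ act by the transpose of the contraction of the last two points. By Schur--Weyl duality $F\mapsto F^\natural$ is an anti-equivalence with the category of $R$-modules, and $K^\natural=\Lambda(H\otimes V)$. Therefore
\[L_i\Phi(F)^\vee\cong\mathrm{Ext}^i_R(\Lambda(H\otimes V),F^\natural).\]

\begin{lemma}\label{lem:criterion}
Let $F$ have finite length, and put $N=F^\natural$.
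\begin{enumerate}[(i)]
\item If $L_i\Phi(F)\neq0$, then $N$ contains some $\bS_{\mu^J}V$ with $\mu_1\leq g$ and $\|J\|=i$.
\item If $c(N^\fn)\leq g+1$, then $L_1\Phi(F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an $\Sp(H)$-equivariant minimal free resolution of $\Lambda(H\otimes V)$. Its generators are given by Theorem \ref{thm:SSW}. So the multiplicity space of $\bS_{[\mu^\dagger]}H$ in $L_*\Phi(F)^\vee$ is the cohomology of a complex
\begin{equation}\label{eq:complex}
N^\mu\longrightarrow N^{\mu^{\{1\}}}\longrightarrow N^{\mu^{\{2\}}}\longrightarrow\cdots\longrightarrow\bigoplus_{\|J\|=i}N^{\mu^J}\longrightarrow\cdots.
\end{equation}
This proves (i).

Put $j=g+1-\mu_1\geq1$, so that $\mu=(g+1-j,\mu_2,\ldots)$ and $\mu^{\{1\}}=(g+1+j,\mu_2,\ldots)$. The first differential is induced by a map $\bS_{\mu^{\{1\}}}V\to\Sym^j(\Sym^2V)\otimes\bS_\mu V$, which is non-zero by minimality. Vectors of $\bS_\mu V$ have degree at most $\mu_1$ in $x$. Hence the $\mu^{\{1\}}$-weight space of the target is spanned by $(x^2)^j\otimes v_\mu$, with $v_\mu$ a highest weight vector. The first differential of \eqref{eq:complex} is thus a non-zero multiple of $D^j$.

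If $c(N^\fn)\leq g+1$, then $D^j\colon(N^\fn)_{g+1-j}\to(N^\fn)_{g+1+j}$ is a surjection of semisimple $\GL(U)$-representations. It is therefore surjective on highest weight vectors, which proves (ii).
\end{proof}

\subsection{The algebra of labelled partitions}
Call a pair $(h,n)$ of non-negative integers \emph{admissible} if $2h-2+n\geq1$ and $(h,n)\neq(2,0)$. Its \emph{weight} is $2h-2+n$.

We write $A=\bigoplus_wA_w$ for the graded-commutative algebra object denoted $E_1/(\kappa_{e^2})$ in \cite[\S\S 4.4--4.5]{KRW}. Up to a twist by $\det(\bQ^S)$, the space $A(S)$ has a basis of partitions of $S$ into possibly empty parts $S_\alpha$, with labels $h_\alpha$ such that each $(h_\alpha,|S_\alpha|)$ is admissible. The weight of a partition is the sum of the weights of its parts. Contracting points of different parts merges the parts and adds their labels. Contracting two points of one part raises its label by $1$. The result is zero if an empty part with label $2$ appears.

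\begin{theorem}[Kupers--Randal-Williams]\label{thm:KRW}\leavevmode
\begin{enumerate}[(i)]
\item $A$ is Koszul: its Harrison homology of weight $w$ is concentrated in Harrison degree $w$, for every $w$.
\item In weights $\leq 2$, the algebra $\Phi(A)$ agrees with the quadratic dual of $\ft_{g,1}$.
\end{enumerate}
\end{theorem}

Koszulness of $E_1$ is proved in \cite[\S\S 5--6]{KRW}. The passage to the quotient $A$, and part (ii), are in \cite[\S 4.5]{KRW}.

Put $M_w=A_w^\natural$ and $M=\bigoplus_wM_w$. Identify the dual basis vector of a partition with the product of its parts, using divided powers for repeated empty parts. Then
\[M=\Sym\Big(\bigoplus_{(h,n)\text{ admissible}}\Sym^nV\Big).\]
Write $a_h(v_1,\ldots,v_n)$ for the generator $v_1\cdots v_n$ in the summand $(h,n)$, and let it be zero if $(h,n)$ is not admissible. Transposing the two contraction rules shows that $vv'\in\Sym^2V$ acts on this polynomial ring by the derivation
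\begin{equation}\label{eq:action}
a_h(v_1,\ldots,v_n)\longmapsto a_{h-1}(v_1,\ldots,v_n,v,v')+\sum_{\substack{h'+h''=h\\ I'\sqcup I''=\{1,\ldots,n\}}}a_{h'}(v_{I'},v)\,a_{h''}(v_{I''},v').
\end{equation}
A generator of weight $k$ has degree at most $k+2\leq3k$ in $V$. So every $\bS_\lambda V\subset M_w$ has $|\lambda|\leq 3w$.

\subsection{Comparison with the Torelli Lie algebra}
The next argument is a version, in a range, of the Koszul duality arguments of \cite{KRW} and \cite[\S 2]{FNW}.

\begin{proposition}\label{prop:compare}
Let $W\geq2$, and suppose that $L_{w-p}\Phi(A_w)=0$ for all integers $p\leq 2$ and $p<w\leq W$. Then $H^p(\ft_{g,1})_w\cong L_{w-p}\Phi(A_w)$ for all $p$ and all $w\leq W$.
\end{proposition}

\begin{proof}
Choose a resolution $\mathcal P\to A$ by a commutative dg algebra object that is free, ignoring the differential, on projective functors of positive weight, with finitely many in each weight. For instance, take the resolution of $E_1$ in \cite[\S 6.1]{KRW} and adjoin a generator killing the non-zerodivisor $\kappa_{e^2}$. Each $\mathcal P_w$ is then a projective resolution of $A_w$.

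Give elements of weight $w$ and resolution degree $i$ the cohomological degree $w-i$. This has the same parity as their total degree $w+i$, so $\mathcal A=\Phi(\mathcal P)$ is a quasi-free commutative dg algebra with
\[H^p(\mathcal A)_w=L_{w-p}\Phi(A_w).\]
Since $\mathcal A_0=\bQ$, induction on weight gives a minimal model $(\Lambda X,d)$ of $\mathcal A$. The space $X$ is the cohomology of the indecomposables $Q\mathcal A=\Phi(Q\mathcal P)$.

By Theorem \ref{thm:KRW}(i), $(Q\mathcal P)_w$ is a bounded complex of projectives with homology only in resolution degree $w-1$. It is thus split exact in lower resolution degrees, so $X$ lies in cohomological degrees $\leq1$.

Suppose that $X$ has a non-zero element $y$ of degree $\leq0$ and weight $w\leq W$, and take $w$ minimal. Decomposables of weight $w$ have degree $\geq2$, so $dy=0$. By minimality of the model $y$ is not a boundary. This contradicts the hypothesis.

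So $X_{\leq W}$ lies in degree $1$, and $\Lambda X_{\leq W}$ is the Chevalley--Eilenberg complex of a graded Lie algebra $\mathfrak l$, with $H^p(\mathfrak l)_w=H^p(\mathcal A)_w$ for $w\leq W$. The groups $H^1(\mathfrak l)$ and $H^2(\mathfrak l)$ are dual to minimal generators and relations. By hypothesis, $\mathfrak l$ is generated in weight $1$ and has no minimal relations in weights $3,\ldots,W$. Its quadratic relations are the annihilator of the kernel of the product $\Lambda^2\Phi(A_1)\to\Phi(A_2)$. Since $\ft_{g,1}$ is quadratic, Theorem \ref{thm:KRW}(ii) shows that $\mathfrak l$ and $\ft_{g,1}$ agree in weights $\leq W$.
\end{proof}

\section{Highest weight vectors: the proof of Theorem \ref{thm:A}}

Let $B=M^\fn$. This is a ring, graded both by weight and by degree in $x$, and $D$ acts on it as a derivation. This section proves the following Lefschetz property of its weight $w$ part $B_w$, in which the genus plays no role.

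\begin{theorem}\label{thm:lefschetz}
For all $w\geq0$ we have $c(B_w)\leq\frac{3w+3}{2}$.
\end{theorem}

\subsection{One variable}
Let $C\subset B$ be the polynomial ring on the elements $a_{h,n}=a_h(x,\ldots,x)$, where $x$ occurs $n$ times. It is preserved by $D$. (The transpose of $D$ on $C$ is a relative of Polishchuk's operator on tautological cycles of Jacobians \cite{Pol}, though we will not use this.) Abbreviate the generators of weights $1$ and $2$ to
\[\theta=a_{1,1},\qquad\alpha=a_{0,3},\qquad\gamma=a_{1,2},\qquad\beta=a_{0,4}.\]
By \eqref{eq:action} we have $D\theta=\alpha$, $D\alpha=0$, $D\gamma=\beta+2\alpha\theta$, $D\beta=6\alpha^2$, and
\begin{align*}
Da_{0,5}&=20\alpha\beta, & Da_{0,6}&=30\alpha a_{0,5}+20\beta^2,\\
Da_{1,3}&=a_{0,5}+2\beta\theta+6\alpha\gamma, & Da_{1,4}&=a_{0,6}+2\theta a_{0,5}+8\beta\gamma+12\alpha a_{1,3},\\
Da_{2,1}&=a_{1,3}+2\gamma\theta, & Da_{2,2}&=a_{1,4}+2\theta a_{1,3}+2\gamma^2+2\alpha a_{2,1},\\
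&& Da_{3,0}&=a_{2,2}+2\theta a_{2,1}.
\end{align*}

\begin{lemma}\label{lem:small}
The elements $\gamma-4\theta^2$ and $\beta-6\alpha\theta$ span a $\bQ[D]$-submodule $\Gamma\subset C_2$ with $c(\Gamma)=3$. The parts of $C$ of weights $3$ and $4$ satisfy $c(C_3)\leq5$ and $c(C_4)\leq6$.
\end{lemma}

\begin{proof}
We have $D(\gamma-4\theta^2)=\beta-6\alpha\theta$ and $D(\beta-6\alpha\theta)=0$, so $\Gamma\cong[2,4]$.

Above degree $5$, the space $C_3$ has basis $\alpha\beta,\alpha^2\theta$ in degree $7$ and $\alpha^3$ in degree $9$. These must lie in the images of $D^2$ and $D^4$ respectively. That follows from $D^2\theta^3=6\alpha^2\theta$ and
\begin{gather*}
D^2a_{2,1}=a_{0,5}+4\beta\theta+8\alpha\gamma+4\alpha\theta^2,\\
D^3a_{2,1}=32\alpha\beta+48\alpha^2\theta,\qquad D^4a_{2,1}=240\alpha^3.
\end{gather*}

For $C_4$ we must show that degrees $8$, $10$ and $12$ lie in the images of $D^2$, $D^4$ and $D^6$. Degree $8$ has basis $\alpha^2\theta^2,\alpha^2\gamma,\alpha\beta\theta,\beta^2,\alpha a_{0,5}$. Using $D^2a_{1,3}=28\alpha\beta+24\alpha^2\theta$ we find five independent elements:
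\begin{align*}
D^2(\theta^4)&=12\alpha^2\theta^2,\\
D^2(\gamma\theta^2)&=16\alpha^2\theta^2+2\alpha^2\gamma+4\alpha\beta\theta,\\
D^2(\theta a_{1,3}-2\alpha a_{2,1})&=16\alpha^2\theta^2-4\alpha^2\gamma+24\alpha\beta\theta,\\
D^2(\gamma^2)&=8\alpha^2\theta^2+16\alpha^2\gamma+8\alpha\beta\theta+2\beta^2,\\
D^2(\alpha a_{2,1})&=4\alpha^2\theta^2+8\alpha^2\gamma+4\alpha\beta\theta+\alpha a_{0,5}.
\end{align*}
Degree $10$ has basis $\alpha^2\beta,\alpha^3\theta$. In these coordinates, differentiating the formulas for $Da_{1,4}$ and $Da_{2,2}$ term by term gives
\begin{align*}
D^3a_{1,4}&=(840,0)+2(40,120)+8(20,24)+12(28,24)=(1416,720),\\
D^4a_{2,2}&=(1416,720)+2(84,264)+2(48,96)+2(32,48)=(1744,1536).
\end{align*}
The last vector is independent of $D^4(\theta a_{2,1})=(128,432)$. Finally, degree $12$ is spanned by $D^6a_{3,0}=14400\,\alpha^4$.
\end{proof}

\subsection{A normal form}
Fix $v\geq1$ and let $P=\Sym(V)^{\otimes v}=\Sym(V\otimes\bQ^v)$. Write $t_i$ and $u^{(i)}$ for the copies of $x$ and of $u\in U$ in the $i$th factor. We call $G\in P$ \emph{homogeneous} if it is homogeneous in each tensor factor and in the total $x$-degree. In that case we set
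\[s(G)=\deg_xG-\deg_UG.\]

\begin{definition}
A homogeneous $G\in P^\fn$ with $s=s(G)$ is \emph{normal} if either $s\leq2$, or $G=t_{i_1}\cdots t_{i_{s-1}}G_0$, where $i_1,\ldots,i_{s-1}$ are distinct and $G_0\in P^\fn$ has degree $0$ in each of these factors.
\end{definition}

\begin{lemma}\label{lem:normal}
The normal elements generate $P^\fn$ as a module over $\bQ[t_1^2,\ldots,t_v^2]$.
\end{lemma}

\begin{proof}
The $t_i$ and the brackets $[ij]_u=t_iu^{(j)}-t_ju^{(i)}$ are $\fn$-invariant. We first show that every homogeneous invariant with $s\geq0$ is a polynomial in them. Such polynomials form a $\GL(U)\times\GL_v$-subrepresentation. By the Cauchy formula, $P^\fn$ is generated as a representation of this group by the products of the leading principal minors $\Delta_\ell$ of the matrix with rows $(t_i)_i,(u_1^{(i)})_i,(u_2^{(i)})_i,\ldots$. Here $\Delta_1=t_1$ and $s(\Delta_\ell)=2-\ell$. So a product with $s\geq0$ is $t_1^s$ times a product of elements
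\[t_1^{\ell-2}\Delta_\ell=\det\big([1i]_{u_k}\big)_{2\leq i\leq\ell,\ 1\leq k<\ell}\qquad(\ell\geq2),\]
as required.

Write $\equiv$ for congruence modulo $\sum_it_i^2P^\fn$. By induction on $s$, it suffices to show that a monomial in the $t_i$ and the brackets with $s\geq3$ is congruent to zero or to a normal monomial. Draw it as a graph on the vertices $1,\ldots,v$, with an edge for each bracket and a leg at $i$ for each factor $t_i$. There are $s$ legs. A graph with two legs at one vertex is congruent to zero.

The Pl\"ucker relation $t_k[ij]_u-t_j[ik]_u=t_i[kj]_u$ gives
\[t_it_k[ij]_u\equiv t_it_j[ik]_u.\]
Suppose we are given two legs, at $i$ and $k$, and a walk $i=i_0,i_1,\ldots,i_l$ along $l\geq1$ distinct edges. Applying the congruence at $i_0,\ldots,i_{l-1}$ in turn has the following effect, up to permuting the labels $u$:
\begin{itemize}
\item[$(*)$] an edge from $i$ to $k$ is added, the last edge of the walk is deleted, and the two legs move to $i_{l-1}$ and $i_l$.
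\end{itemize}

If some component has legs at two vertices $i\neq i'$, apply $(*)$ to a path from $i$ to $i'$, using the leg at $i$ and a third leg. This produces two legs at $i'$. So every graph with two legs in one component is congruent to zero.

Now suppose each component has at most one leg. Call a leg \emph{isolated} if its vertex meets no edge. If at most one leg is not isolated, the monomial is normal. Otherwise take non-isolated legs at $i$ and $k$. Walk from $i$ along distinct edges until the walk first reaches a vertex that meets only one edge, or a vertex already visited, and apply $(*)$. In the first case the number of isolated legs increases. In the second case the two legs end up in one component, so the graph is congruent to zero. Repeating this finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lefschetz}}
We use induction on $w$, starting from $B_0=\bQ$ and taking $B_w=0$ for $w<0$.

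Filter $M$ by the powers of the ideal $\fm$ of elements of positive weight. This filtration is preserved by $D$ and splits $\GL(V)$-equivariantly, so $\gr\,B=(\gr\,M)^\fn$. On $\gr\,M$ only the first term of \eqref{eq:action} survives.

Let $k=(k_1,\ldots,k_v)$ be a sequence of positive integers with sum $w$. Let $T_k\subset P$ be the sum of the multidegrees $(m_1,\ldots,m_v)$ such that
\[m_i\equiv k_i\!\!\pmod 2,\qquad m_i\leq k_i+2,\qquad m_i\neq0\ \text{ if }k_i=2.\]
This is the tensor product of the spaces of generators of $M$ of weights $k_1,\ldots,k_v$. Let $D$ act on it by multiplying by $\sum t_i^2$ and discarding the terms with some $m_i>k_i+2$. Multiplication then gives a surjection $\bigoplus_kT_k^\fn\to\gr\,B_w$ of $\bQ[D]$-modules. By Lemma \ref{lem:normal}, $T_k^\fn$ is spanned by those elements $t^{2\nu}G=t_1^{2\nu_1}\cdots t_v^{2\nu_v}G$, with $G$ normal, that lie in $T_k$.

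For a homogeneous $G\in T_k^\fn$ of multidegree $m$, let $N_G$ be the span of all $t^{2\nu}G$ lying in $T_k$. As a $\bQ[D]$-module it is $\bigotimes_i[0,k_i+2-m_i]$, shifted by $\deg_xG$. Since $\sum m_i=\deg_xG+\deg_UG$, Lemma \ref{lem:centre} gives
\begin{equation}\label{eq:NG}
c(N_G)\leq\deg_xG+\frac12\sum_i(k_i+2-m_i)=\frac{3w+s(G)}2-(w-v).
\end{equation}

Apply this in weight $w-3$ with all $k_i=1$. The last non-zero step of the filtration of $M_{w-3}$ is $\fm^{w-3}\cap M_{w-3}$, so here $N_G$ maps to $B_{w-3}$ itself. Let $B'\subset B_{w-3}$ be the sum of the images of those $N_G$ with $s(G)=1$, taking $B'=0$ if $w\leq3$. Then $c(B')\leq(3w-8)/2$. Define a $\bQ[D]$-submodule of $B_w$ by
\[I=\Gamma\cdot B_{w-2}+C_4\cdot B_{w-4}+C_3\cdot B'.\]
By Lemmas \ref{lem:centre} and \ref{lem:small} and the inductive hypothesis, its three summands have centres at most
\[3+\frac{3w-3}2,\qquad 6+\frac{3w-9}2,\qquad 5+\frac{3w-8}2.\]
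Hence $c(I)\leq(3w+3)/2$.

It remains to prove the same bound for $\gr(B_w/I)=\gr\,B_w/\gr\,I$. We show that each spanning element $t^{2\nu}G\in T_k$, with $G$ normal, either maps into $\gr\,I$ or lies in a submodule of centre at most $(3w+3)/2$. Put $s=s(G)$.

Suppose first that $G\notin T_k$. Then $G$ has degree $0$ in some factor with $k_i=2$. The image of $t^{2\nu}G$ is thus $\gamma$ or $\beta$ times an element of $\gr\,B_{w-2}$. As $\gamma$ and $\beta$ are the leading terms of the basis of $\Gamma$, this image lies in $\gr\,I$.

Suppose next that $G\in T_k$ and $s\leq3+2(w-v)$. Then $c(N_G)\leq(3w+3)/2$ by \eqref{eq:NG}.

Suppose finally that $G\in T_k$ and $s\geq4+2(w-v)$, and write $G=t_{i_1}\cdots t_{i_{s-1}}G_0$. At most $w-v$ indices $i$ have $k_i>1$. So the number of indices among $i_1,\ldots,i_{s-1}$ with $k_i=1$ is at least
\[s-1-(w-v)\geq3+(w-v).\]
Each of them contributes a factor $\theta$ or $\alpha$ to the image of $t^{2\nu}G$. If there are at least four, this image lies in $\gr(C_4\cdot B_{w-4})$. Otherwise $v=w$ and $s=4$. Then all $k_i=1$ and $s(G_0)=1$, so the image lies in $\gr(C_3\cdot B')$.\qed

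\subsection{Finishing the proof of Theorem \ref{thm:A}}

\begin{corollary}\label{cor:acyclic}
If $3w\leq2g$, then $L_i\Phi(A_w)=0$ for all $i\geq1$.
\end{corollary}

\begin{proof}
Every $\bS_\lambda V\subset M_w$ has $|\lambda|\leq3w\leq 2g$. So the case $i\geq2$ follows from \eqref{eq:bound} and Lemma \ref{lem:criterion}(i). By Theorem \ref{thm:lefschetz} the integer $c(B_w)$ is at most $g+\frac32$, hence at most $g+1$. The case $i=1$ now follows from Lemma \ref{lem:criterion}(ii).
\end{proof}

Proposition \ref{prop:compare} thus applies with $W=\lfloor2g/3\rfloor$, and gives
\[H^p(\ft_{g,1})_w\cong L_{w-p}\Phi(A_w)=0\qquad\text{for }p<w\leq2g/3.\]
This proves Theorem \ref{thm:A}.\qed

\section{Higher syzygies: the proof of Theorem \ref{thm:B}}

\begin{lemma}\label{lem:hook}
If $\bS_\lambda V\subset M_w$ and $\lambda$ has $\ell\geq r$ rows, then
\[\lambda_1+\cdots+\lambda_r+2(\ell-r)\leq3w+\tbinom{r+1}2.\]
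\end{lemma}

\begin{proof}
Evaluate both polynomial functors on the super vector space $V'=\bQ^r\oplus\bQ\xi\oplus U$, where only $\xi$ is odd. Give the three summands \emph{mass} $1$, $2$ and $0$. By the branching rule, $\bS_\lambda V'$ contains the non-zero subspace
\[\bS_{(\lambda_1,\ldots,\lambda_r)}(\bQ^r)\otimes\Lambda^{\ell-r}(\bQ\xi)\otimes\bS_{(\lambda_{r+1}-1,\ldots,\lambda_\ell-1)}U,\]
whose mass is the left side of the inequality.

A monomial of $\Sym^nV'$ contains $\xi$ at most once. So a generator of $M$ of weight $k$ has mass at most $k+3$. Its mass exceeds $3k$ only if $k=1$ and the monomial is $\xi$ times a quadratic monomial in $\bQ^r$, and then the excess is $1$. There are $\binom{r+1}2$ such generators. They are odd, so each occurs at most once in a non-zero product.
\end{proof}

\begin{proposition}\label{prop:region}
If $p$ is an integer with $3p\leq2g-4$ and $p<w<4g-2p$, then $L_{w-p}\Phi(A_w)=0$.
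\end{proposition}

\begin{proof}
Put $i=w-p$. If $i=1$ then $3w<2g$, and Corollary \ref{cor:acyclic} applies. So let $i\geq2$, and suppose the group is non-zero. By Lemma \ref{lem:criterion}(i), $M_w$ contains some $\bS_{\mu^J}V$ with $\|J\|=i$. We will derive the contradiction $3p\geq2g-3$.

Since $|\mu^J|\leq3w$, formula \eqref{eq:size} gives
\begin{equation}\label{eq:phi}
\sum_{c=1}^g\phi(\ell_c)\leq3w-2i=3p+i=w+2p<4g.
\end{equation}
So $\phi(\ell)\leq3$ for some $\ell$. This forces either $J\subset\{1,2,3\}$, or $J\in\{\{k\},\{1,k\}\}$ with $k\geq4$. Recall that $\phi\geq2$ everywhere.

Let $J\subset\{1,2,3\}$. If $i\leq3$, then \eqref{eq:phi} gives $3p\geq2g-3$. If $4\leq i\leq6$, then $3\in J$ and $|J|\geq2$, so $\phi\geq3$ everywhere. Hence $3p\geq3g-6\geq2g-3$.

Now let $J$ be $\{k\}$ or $\{1,k\}$, so that $i\leq k+1$. If $\mu_k>0$ then $\phi(\ell_1)\geq\ell_1\geq k$, and \eqref{eq:phi} gives $3p\geq k+2(g-1)-i\geq2g-3$. If $\mu_k=0$, apply Lemma \ref{lem:hook} with $r=|J|$ to the partition \eqref{eq:one} or \eqref{eq:two}, which has $k$ rows. For $J=\{k\}$ we get
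\[3w+1\geq(2g+1+k)+2(k-1),\]
so $3p\geq2g-2$. For $J=\{1,k\}$ we get
\[3w+3\geq(2g+1+k)+(g+3)+2(k-2),\]
so $3p\geq3g-6\geq2g-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $p\leq2$ the claim holds because $\ft_{g,1}$ is quadratic. If $p\geq3$, then $g\geq7$ and $w\leq4g-5$. For such $g$, Proposition \ref{prop:region} verifies the hypothesis of Proposition \ref{prop:compare} with $W=4g-5$. So $H^p(\ft_{g,1})_w\cong L_{w-p}\Phi(A_w)$, which vanishes by Proposition \ref{prop:region} again.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{The limit of the method}
The module $B_w$ lies in non-negative degrees and contains $\alpha^w$ in degree $3w$, so $c(B_w)\geq3w/2$. Theorem \ref{thm:lefschetz} is therefore optimal up to the additive constant, and Lemma \ref{lem:criterion}(ii) cannot give a slope above $2/3$. For that one would have to prove exactness of \eqref{eq:complex} in a range where its later terms are non-zero.

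\subsection{Genus seven}
The upper bound $W(g)\leq g+1$ is not always attained. Take $g=7$, $w=6$ and $\mu=\varnothing$. The first three terms of \eqref{eq:complex} are then the multiplicity spaces of $\varnothing$, $(16)$ and $(17,1)$ in $M_6$. The first is spanned by $a_{4,0}$, and the second has basis $\alpha^5\theta,\alpha^4\beta$. The third is zero, because the $(17,1)$-weight space of $\Sym^6(\Sym^3V)$ is one-dimensional and lies in $\bS_{(18)}V$. So $L_1\Phi(A_6)\neq0$. Propositions \ref{prop:compare} and \ref{prop:region} now give $H^5(\ft_{7,1})_6\neq0$, and hence $W(7)$ is $4$ or $5$.

\begin{question}
Does $W(g)/g$ tend to $1$ as $g\to\infty$?
\end{question}

\end{document}
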